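\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cat}{\mathrm{cat}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\SD}{\mathrm{SD}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title{Homotopic distance is not computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no algorithm decides whether two maps into the $2$-sphere are at homotopic distance at most one, even for simply connected domains of dimension $8$. The same holds for every simply connected finite target that is not rationally a point or an odd sphere. There is an analogous result for the Lusternik-Schnirelmann category of maps. The proof encodes an arbitrary Diophantine equation, over all subrings of $\Q$ at once, in the distance between two maps.
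\end{abstract}

\maketitle

\section{Introduction}

Mac\'{\i}as-Virg\'os and Mosquera-Lois \cite{MM} introduced the homotopic distance $\D(f,g)$ between two maps $f,g\colon X\to Y$ as a common generalization of the Lusternik-Schnirelmann category \cite{CLOT} and of Farber's topological complexity \cite{FARBER}, with a view to computing these invariants. In this paper we show that $\D$ cannot be computed, for reasons that have nothing to do with the fundamental group.

The known results pointed the other way. If $Y$ is simply connected, the condition $\D(f,g)=0$ is decidable, by a theorem of Filakovsk\'y and Vok\v{r}\'{\i}nek \cite{FV}. The distance has computable cohomological lower bounds \cite{MM,MMM}, and it is the limit of a computable sequence of combinatorial upper bounds \cite{OLGB}. On the negative side, Lechuga and Murillo \cite{LM} proved that the rational category is NP-hard to compute.

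Our main result (Theorem \ref{MAIN}) concerns any simply connected finite complex $Y$ whose rational homology is not that of a point or of an odd sphere. From a polynomial $P$ with integer coefficients we compute a simply connected finite complex $X$, of bounded dimension, and maps $f,g\colon X\to Y$ such that
$$\D_R(f,g)=\begin{cases}1&\text{if $P$ has a zero in $R$,}\\ 2&\text{otherwise,}\end{cases}$$
for every subring $R\subset\Q$. Here $\D_R$ is the distance after localizing $Y$ at $R$, so that $\D_\Z=\D$.

The encoding of equations by Whitehead products is due to \v{C}adek, Kr\v{c}\'al, Matou\v{s}ek, Vok\v{r}\'{\i}nek and Wagner \cite{CKMVW}, who proved that the extension problem for maps into an even sphere is undecidable. Manin \cite{MANIN} showed that the extension problem is decidable when the target is a rational $H$-space, and proved the converse in a range of cases. Our dividing line is different, since the distance is uncomputable for all simply connected compact Lie groups of rank at least two.

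The new difficulty is that a distance problem has no prescribed boundary values, so nothing obvious supplies the constant terms of the equations. We obtain them from Hopf invariants, in the sense of Berstein-Hilton \cite{BH} and Gonz\'alez-Grant-Vandembroucq \cite{GGV}, and from the holonomy action on them. That the rational category of a map is not governed by its linear (module) approximation goes back to an example of Parent \cite{PARENT}.

The paper is arranged as follows.

Section \ref{BASIC} recalls how the inequality $\D(f,g)\leq k$ becomes a lifting problem, and proves an injectivity property of the holonomy.

In Section \ref{RIGID} we define {\em rigid classes} and show that they exist for $k=1$ whenever $Y$ is not rationally a point or an odd sphere (Proposition \ref{EXIST}).

Section \ref{EQUATIONS} contains the construction. It yields Theorem \ref{MAIN}, and also versions for higher values of the distance and for the category of a map (Theorem \ref{HIGHER}).

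Section \ref{COMPUT} draws the consequences. Among simply connected finite targets with torsion-free homology, the distance is computable exactly for points and odd spheres, up to homotopy (Corollary \ref{DICHOTOMY}). The distance is not determined by its localizations at the primes (Corollary \ref{HASSE}). There is no computable bound on the number of subdivisions that the contiguity distance needs in order to reach it (Corollary \ref{SUBDIV}).

Section \ref{EXAMPLES} treats $S^2$ and $\Sp(2)$, and Section \ref{FURTHER} lists what remains open. Two limits should be stated now. Our classification leaves out the targets that have the rational homology of an odd sphere together with some torsion. Also, the domain varies in our construction, so we obtain nothing about the computability of $\cat(Y)$ or $\TC(Y)$ themselves.

\section{Basic notions}\label{BASIC}

A {\em complex} is a finite simplicial complex. Throughout, $Y$ is a simply connected complex with a base vertex $y_0$. Homology and cohomology have rational coefficients unless otherwise stated. For a map $Z\to B$ we write $H_*(B,Z)$ for the homology of its mapping cylinder relative to $Z$.

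\subsection{Homotopic distance}
For $f,g\colon X\to Y$, the distance $\D(f,g)$ is the least $k$ such that $X$ is a union of $k+1$ open sets on each of which $f$ and $g$ are homotopic. The category of $f$ is $\cat(f)=\D(f,y_0)$. We use the following facts from \cite[Sections 2 and 3]{MM}.
\begin{enumerate}
\item The distance depends only on homotopy classes. It does not increase when $f$ and $g$ are composed, on either side, with the same map.
\item If $X$ is path-connected, then $\D(f,g)\leq\cat(X)$.
\item $\D(f,g)\leq\TC(Y)$.
\end{enumerate}

For a subring $R\subset\Q$, let $\ell\colon Y\to Y_R$ be the localization and put
$$\D_R(f,g)=\D(\ell\circ f,\ell\circ g).$$
Then $\D_R(f,g)\leq\D(f,g)$, and $\D_\Z=\D$.

In all algorithmic statements $Y$ is fixed, and the input consists of a complex $X$ and two simplicial maps $X\to Y$.

\subsection{Fibrewise joins}
Let $B$ be one of the two spaces $Y\times Y$ and $Y\times\{y_0\}$, with base point $b_0=(y_0,y_0)$. The first is used for the distance and the second for the category of a map.

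Restrict the path fibration $Y^{[0,1]}\to Y\times Y$ to $B$, and let
$$p_k\colon E_k\to B$$
be the fibrewise join of $k+1$ copies of this restriction. The fibre $F_k$ over $b_0$ is the join of $k+1$ copies of $\Omega Y$. For $B=Y\times\{y_0\}$ these are the Ganea fibrations \cite{CLOT}.

Performing the same construction for $Y_R$ and pulling back along $\ell\times\ell$, we get a fibration $E_k^R\to B$ with fibre $F_k^R$, and a map $r\colon E_k\to E_k^R$ over $B$.

\begin{proposition}\label{LIFT}
Let $X$ be a complex and $h=(f,g)\colon X\to B$. Then $\D_R(f,g)\leq k$ if and only if $h$ lifts to $E_k^R$.
\end{proposition}

\begin{proof}
By \cite[Section 2.4]{MM}, $\D_R(f,g)$ is the \v{S}varc genus of the pull-back of $E_0^R$ by $h$. A fibration over a paracompact space has genus at most $k$ if and only if its $(k+1)$-fold fibrewise join has a section \cite{SVARC}. Fibrewise joins commute with pull-backs.
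\end{proof}

Lifts are always strict. We record some standard properties, valid for $k\geq1$.

\begin{itemize}
\item[(J1)] The spaces $F_k$ and $F_k^R$ are $2$-connected and have the homotopy type of suspensions, because $\Omega Y$ is connected and $A*A'\simeq\Sigma(A\wedge A')$. Hence their reduced cup products vanish, and their reduced rational homology is spanned by spherical classes \cite[Theorem 24.5]{FHT}.
\item[(J2)] The spaces $F_k$ and $E_k$ are simply connected and of finite type.
\item[(J3)] The map $r\colon F_k\to F_k^R$ is an $R$-localization, since $\Omega(Y_R)=(\Omega Y)_R$. So the homotopy groups of $F_k^R$ are $R$-modules, and $\widetilde H_*(F_k^R;\Z)=\widetilde H_*(F_k;\Z)\otimes R$.
\item[(J4)] The inclusion $E_{k-1}^R\subset E_k^R$ is null-homotopic as a map of fibres $F_{k-1}^R\to F_k^R$.
\end{itemize}
By (J3), $r$ induces isomorphisms $H_*(F_k)\cong H_*(F_k^R)$ and $H_*(B,E_k)\cong H_*(B,E_k^R)$ in rational homology. We treat them as identifications.

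\subsection{Holonomy}
Assume that $\widetilde H_*(Y)\neq0$. Then $\pi_{2m+1}(Y)\otimes\Q\neq0$ for some $m\geq1$. Otherwise the minimal model of $Y$ would be a polynomial algebra with zero differential, and $H^*(Y)$ would be infinite-dimensional. Fix an element of infinite order in $\pi_{2m}(\Omega Y)$, and let $x\in H_{2m}(\Omega Y)$ be its Hurewicz image. We regard $x$ as a class of $\Omega B$ through the first coordinate.

For any map $Z\to B$ with homotopy fibre $\Phi$, the loop space $\Omega B$ acts on $\Phi$. The action of $x$ is an operator
$$\theta\colon H_i(\Phi)\to H_{i+2m}(\Phi),$$
which is natural for maps over $B$.

\begin{lemma}\label{HOLONOMY}
The operator $\theta$ is injective on $\widetilde H_*(F_k)$.
\end{lemma}

\begin{proof}
On $F_0=\Omega Y$ the action is by translation, so $\theta$ is multiplication by $\pm x$ on one side. By the theorems of Milnor-Moore and Poincar\'e-Birkhoff-Witt \cite[Section 21]{FHT}, $H_*(\Omega Y)$ is free as a left and as a right $\Q[x]$-module. Hence $\theta$ is injective on the augmentation ideal $\bar H\subset H_*(\Omega Y)$.

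The action on a fibrewise join is diagonal. The unreduced suspension of a join is the smash product of the unreduced suspensions, compatibly with diagonal actions. So $\widetilde H_*(F_k)$ is $\bar H^{\otimes(k+1)}$ with degrees shifted by $k$. As $x$ is primitive and of even degree, it acts as the sum of the operators $1\otimes\dots\otimes\theta\otimes\dots\otimes1$.

Let $\xi\neq0$, and decompose it according to the degree of the first tensor factor. Let $\xi_i$ be its non-zero component of largest degree $i$. The component of $\theta\xi$ of degree $i+2m$ is $(\theta\otimes1\otimes\dots\otimes1)\xi_i$, which is not zero.
\end{proof}

\section{Rigid classes}\label{RIGID}

Let $k\geq1$. The map of pairs $(CF_k,F_k)\to(B,E_k)$, which is constant on the cone, induces
$$\tau\colon \widetilde H_d(F_k)\to H_{d+1}(B,E_k).$$
We write $[w]$ for the rational Hurewicz image of a homotopy class $w$.

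\begin{definition}
A class $w\in\pi_d(F_k)$ is {\em rigid} if $\tau[w]$ is non-zero and lies in the image of $H_{d+1}(B)\to H_{d+1}(B,E_k)$. We then say that $B$ has a rigid class {\em of level $k$}.
\end{definition}

The name will be justified by Lemma \ref{ANCHOR}: no choice of lift can alter $\tau[w]$.

\subsection{Two criteria}
The kernel of $p_0^*\colon H^*(B)\to H^*(E_0)$ consists of the zero-divisors when $B=Y\times Y$. It is the reduced cohomology when $B=Y\times\{y_0\}$.

\begin{lemma}\label{SPHERES}
Let $S=S^{a_0}\times\dots\times S^{a_k}$, with all $a_i\geq2$, and let $\sigma\colon S\to B$. Suppose that there are classes $u_0,\dots,u_k\in\ker p_0^*$ whose product $u$ satisfies $\langle u,\sigma_*[S]\rangle\neq0$. Then there is a rigid class in $\pi_d(F_k)$, where $d+1=a_0+\dots+a_k$.
\end{lemma}

\begin{proof}
The fat wedge $T\subset S$, obtained by removing the top cell, has category at most $k$. By Proposition \ref{LIFT}, $\sigma_{\vert T}$ lifts to $E_k$, so we have a map of pairs $(S,T)\to(B,E_k)$. The top cell gives an element of $\pi_{d+1}(B,E_k)\cong\pi_d(F_k)$, which we call $w$. By construction, $\tau[w]$ is, up to sign, the image of $\sigma_*[S]$ in $H_{d+1}(B,E_k)$.

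The join $E_k$ is covered by $k+1$ open sets on each of which $p_k$ factors through $p_0$. Hence $p_k^*u=0$, and $u$ comes from $H^{d+1}(B,E_k)$. Since $\langle u,\sigma_*[S]\rangle\neq0$, we get $\tau[w]\neq0$.
\end{proof}

\begin{lemma}\label{TOOMER}
Let $B=Y\times\{y_0\}$. If the image of $H_*(E_{k+1})\to H_*(B)$ is strictly larger than the image of $H_*(E_k)$, then $B$ has a rigid class of level $k$.
\end{lemma}

\begin{proof}
Take $z$ in the first image and not in the second. Its image $\bar z$ in $H_*(B,E_k)$ is non-zero and comes from $H_*(E_{k+1},E_k)$. By Ganea's description, $E_{k+1}$ is equivalent over $B$ to $E_k\cup CF_k$ \cite[Chapter 1]{CLOT}. So $\bar z=\tau\xi$ for some $\xi\in\widetilde H_*(F_k)$. By (J1), a non-zero multiple of $\xi$ is spherical.
\end{proof}

\subsection{Existence}

\begin{proposition}\label{EXIST}
There is a rigid class of level $k$ in each of the following cases.
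\begin{enumerate}
\item $Y$ does not have the rational homology of a point or of an odd sphere, $B=Y\times Y$ and $k=1$.
\item $Y$ is not rationally a wedge of spheres, $B=Y\times\{y_0\}$, and $k\geq1$ is suitably chosen.
\item $Y$ is a simply connected compact Lie group, $B=Y\times\{y_0\}$ and $1\leq k<\operatorname{rank}Y$.
\item $Y=\C P^n$, $B=Y\times Y$ and $1\leq k<2n$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $u\in H^*(Y)$, write $\bar u=u\times1-1\times u$. This is a zero-divisor.

(1) Let $a\geq2$ be the least positive degree with $H_a(Y)\neq0$. By the Hurewicz theorem there is $\alpha\colon S^a\to Y$ with $[\alpha]\neq0$.

Suppose that $a$ is even, and choose $u$ with $\langle u,[\alpha]\rangle=1$. Then $\bar u^2$ takes the value $-2$ on $\alpha\times\alpha\colon S^a\times S^a\to Y\times Y$, and Lemma \ref{SPHERES} applies.

Suppose that $a$ is odd. By hypothesis there is a least $b$ with $H_b(Y,S^a)\neq0$. The relative Hurewicz theorem, applied to the rationalizations, gives $\pi_b(Y,S^a)\otimes\Q\cong H_b(Y,S^a)$. The rational homotopy of $S^a$ is concentrated in degree $a$, so it injects into that of $Y$. Hence $\pi_b(Y)\otimes\Q\to\pi_b(Y,S^a)\otimes\Q$ is onto, and there is $\beta\colon S^b\to Y$ such that $[\alpha]$ and $[\beta]$ are linearly independent. Choose classes $u,v$ dual to them. Then $\bar u\bar v$ takes the value $\pm1$ on $\alpha\times\beta$, and Lemma \ref{SPHERES} applies again.

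(2) The space $E_1\simeq\Sigma\Omega Y$ is a suspension. If $H_*(E_1)\to H_*(Y)$ were onto, the reduced homology of $Y$ would be spanned by spherical classes, and $Y$ would be rationally a wedge of spheres. On the other hand, $p_j$ has a section for $j\geq\cat(Y)$. So Lemma \ref{TOOMER} applies for some $k\geq1$.

(3) There is a rational equivalence from a product of $\operatorname{rank}Y$ odd spheres to $Y$. Apply Lemma \ref{SPHERES} to its restriction to $k+1$ of the factors.

(4) Write $k+1=i+j$ with $i,j\leq n$, and let $u$ generate $H^2(\C P^n;\Z)$. There are maps from $(S^2)^i$ and $(S^2)^j$ to $\C P^n$ that pull $u$ back to the sum of the generators of the factors. On their product, $\bar u^{k+1}$ takes the value $\pm(k+1)!$.
\end{proof}

\section{Diophantine equations}\label{EQUATIONS}

\subsection{Statement of results}

\begin{theorem}\label{GENERAL}
Suppose that $B$ has a rigid class of level $k\geq1$. Then there are an integer $\delta$ and an algorithm with the following property. Given $P\in\Z[t_1,\dots,t_n]$, the algorithm produces a simply connected complex $X$ of dimension at most $\delta$ and simplicial maps $f,g\colon X\to Y$, with $(f,g)(X)\subset B$, such that
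$$\D_R(f,g)=\begin{cases}k&\text{if $P$ has a zero in $R^n$,}\\ k+1&\text{otherwise,}\end{cases}$$
for every subring $R\subset\Q$.
\end{theorem}

Together with Proposition \ref{EXIST}, this gives the two results announced in the Introduction.

\begin{theorem}\label{MAIN}
If $Y$ does not have the rational homology of a point or of an odd sphere, the conclusion of Theorem \ref{GENERAL} holds with $k=1$.
\end{theorem}

\begin{theorem}\label{HIGHER}
If $Y$ is not rationally a wedge of spheres, the conclusion of Theorem \ref{GENERAL} holds for some $k\geq1$ with $g$ constant, that is, for the category of $f$. If $Y$ is a simply connected compact Lie group, it holds with $g$ constant for every $k$ with $1\leq k<\operatorname{rank}Y$. If $Y=\C P^n$, it holds, with $g$ not necessarily constant, for every $k$ with $1\leq k<2n$.
\end{theorem}

The rest of this section proves Theorem \ref{GENERAL}. We drop the index $k$ and write $p\colon E\to B$, $F$, $E^R$ and $F^R$. The complex $X$ will be the union of a fixed part $K$, which depends only on $B$ and $k$, and a variable part $Q$, which depends on $P$.

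\subsection{The fixed part}\label{FIXED}
Let $w\in\pi_d(F)$ be rigid. By (J1) we have $d\geq3$. Also $\widetilde H_*(Y)\neq0$, because $H_{d+1}(B)\neq0$, so the operator $\theta$ is defined. Put $d'=d+2m$.

Choose a linear form $\mu$ on $H_{d+1}(B,E)$ with $\mu(\tau[w])=1$, and set
$$\lambda=\mu\circ\tau\in H^d(F).$$
By (J1) there are $w'\in\pi_{d'}(F)$ and a non-zero rational number $c$ with
\begin{equation}\label{WPRIME}
[w']=c\,\theta[w].
\end{equation}
By Lemma \ref{HOLONOMY} we can choose $\lambda'\in H^{d'}(F)$ such that
\begin{equation}\label{LPRIME}
\lambda'(c\,\theta\xi)=\lambda(\xi)\qquad\text{for all }\xi\in H_d(F).
\end{equation}
By (J2) there is an integer $N\geq1$ such that $N\lambda$ and $N\lambda'$ take integer values on integral homology classes of $F$. By (J3), $\lambda$ and $\lambda'$ then take values in $\frac1NR$ on the integral homology of $F^R$.

Let $A=S^d\vee S^{d'}$, and map it to $F\subset E$ by $w$ and $w'$. By (J2) we can attach finitely many cells of dimensions between $2$ and $d'+1$ to $A$, so as to obtain a simply connected space $K$ and a $(d'+1)$-connected map
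$$e\colon K\to E$$
extending $(w,w')$. The map $h_0=p\circ e\colon K\to B$ is constant on $A$.

We may assume that $(K,A)$ is a simplicial pair and that both components of $h_0$ are simplicial. To arrange this, triangulate $B$ so that the projections are simplicial, apply relative simplicial approximation to $h_0$ \cite{ZEEMAN}, and lift the resulting homotopy to a homotopy of $e$ relative to $A$.

Any lift of $h_0$ to $E^R$ sends $A$ into $F^R$. The next lemma provides the constant terms of our equations.

\begin{lemma}\label{ANCHOR}
For every subring $R\subset\Q$ and every lift $s\colon K\to E^R$ of $h_0$,
$$\lambda[s_{\vert S^d}]=1\qquad\text{and}\qquad\lambda'[s_{\vert S^{d'}}]=1.$$
\end{lemma}

\begin{proof}
Since $h_0$ is constant on $S^d$, there is a map of pairs $(CS^d,S^d)\to(B,K)$. Let $\zeta\in H_{d+1}(B,K)$ be the image of the fundamental class. By naturality,
$$e_*\zeta=\tau[w],\qquad s_*\zeta=\tau[s_{\vert S^d}].$$
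As $w$ is rigid, $\tau[w]$ is the image of some $z\in H_{d+1}(B)$. The map $e_*\colon H_{d+1}(B,K)\to H_{d+1}(B,E)$ is an isomorphism, because $e$ is $(d'+1)$-connected. So $\zeta$ is the image of $z$ in $H_{d+1}(B,K)$. Now $s$ is a map over $B$, so $s_*\zeta$ is the image of $z$ in $H_{d+1}(B,E^R)=H_{d+1}(B,E)$. Therefore $\tau[s_{\vert S^d}]=\tau[w]$. Applying $\mu$ gives the first equality.

For the second, let $\Phi$ be the homotopy fibre of $h_0$. Constant paths define a map $A\to\Phi$, hence classes $\varphi\in H_d(\Phi)$ and $\varphi'\in H_{d'}(\Phi)$. The maps $\Phi\to F$ and $\Phi\to F^R$ induced by $e$ and $s$ commute with $\theta$. The first is $(d'+1)$-connected, so it is injective on $H_{d'}$. By \eqref{WPRIME} it sends $\varphi'-c\,\theta\varphi$ to zero. Hence $\varphi'=c\,\theta\varphi$. Applying the second map, we find
$$[s_{\vert S^{d'}}]=c\,\theta[s_{\vert S^d}].$$
The conclusion follows from \eqref{LPRIME} and the first equality.
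\end{proof}

\subsection{Bilinear systems}
We shall work with systems of the form
\begin{equation}\label{SYSTEM}
x_0=y_0=1,\qquad\sum_{i,j=0}^qc^l_{ij}\,x_iy_j=0\quad(1\leq l\leq L),
\end{equation}
with integer coefficients $c^l_{ij}$. The following lemma absorbs the denominator $N$.

\begin{lemma}\label{BILINEAR}
From $P\in\Z[t_1,\dots,t_n]$ one can compute a system \eqref{SYSTEM} such that, for every subring $R\subset\Q$:
\begin{enumerate}
\item if $P$ has a zero in $R^n$, the system has a solution in $R$;
\item if the system has a solution in $\frac1NR$, then $P$ has a zero in $R^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put
$$P^*(t)=\prod_{\rho\in\{0,\dots,N-1\}^n}P(Nt+\rho).$$
The ring $R/NR$ is a quotient of $\Z/N$, so every point of $R^n$ has the form $Nt+\rho$ with $t\in R^n$. Thus a zero of $P$ in $R^n$ gives a zero of $P^*$ in $R^n$. Conversely, a zero of $P^*$ in $(\frac1NR)^n$ gives a zero of $P$ in $R^n$.

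Introduce one unknown $x_i$ for each monomial in $t_1,\dots,t_n$ of degree at most $\max(1,\deg P^*)$, with $x_0$ corresponding to the monomial $1$. Impose the equations $x_iy_0-x_0y_i=0$ for all $i$. Impose $x_ay_0-x_iy_j=0$ whenever the monomial $a$ is the product of the monomials $i$ and $j$. Finally, impose $\sum_ib_ix_iy_0=0$, where the $b_i$ are the coefficients of $P^*$. The solutions of this system are exactly the lists $x_i=y_i$ of the values of the monomials at the zeros of $P^*$.
\end{proof}

\subsection{The variable part}
Given $P$, take the system of Lemma \ref{BILINEAR}. Let
$$W=\bigvee_{i=0}^qS_i^d\ \vee\ \bigvee_{j=0}^qS_j^{d'},$$
and denote the inclusions of the spheres by $\iota_i$ and $\iota'_j$. Let $Q$ be obtained from $W$ by attaching $L$ cells of dimension $d+d'$, the $l$-th one along the sum of Whitehead products
$$\sum_{i,j}c^l_{ij}\,[\iota_i,\iota'_j].$$
Identify $S_0^d\vee S_0^{d'}$ with $A$, and define
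$$X=K\cup_AQ,\qquad h=(f,g)\colon X\to B,\qquad h_{\vert K}=h_0,\quad h_{\vert Q}=b_0.$$
The space $X$ is simply connected, of dimension at most $\delta=d+d'$.

The construction is effective. The integer $N$, the pair $(K,A)$ and the map $h_0$ are a fixed finite amount of data. Fix also simplicial representatives of the Whitehead product $S^{d+d'-1}\to A$, of the pinch map of $S^{d+d'-1}$ and of a reflection. From them one computes simplicial representatives of the attaching maps. Their simplicial mapping cones give a triangulated model of $Q$ that contains $W$; see \cite{CKMVW,SKOPENKOV} for these constructions. The maps $f$ and $g$ are simplicial because they are constant on $Q$.

\subsection{Proof of Theorem \ref{GENERAL}}
\begin{proof}
Fix a subring $R\subset\Q$. We use Proposition \ref{LIFT} throughout.

{\em The distance is at most $k+1$.} The restriction of $h$ to $K\cup W$ lifts to $E$: use $e$ on $K$, and send the remaining spheres to the base point of $F$. So the distance is at most $k$ on $K\cup W$, and also on an open neighbourhood that deformation retracts onto it. The rest of $X$ lies in the union of the open top cells of $Q$, where $f=g$. Hence $\D_R(f,g)\leq\D(f,g)\leq k+1$.

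{\em The distance is at least $k$.} Otherwise $h_0$ lifts to $E_{k-1}^R\subset E_k^R$. By (J4), this lift is null-homotopic as a map $A\to F^R$. That contradicts Lemma \ref{ANCHOR}.

{\em A zero of $P$ gives a lift.} Suppose that $P$ has a zero in $R^n$, and let $(x_i,y_j)$ be a solution of \eqref{SYSTEM} in $R$. By (J3) we can define a map $W\to F^R$ by
$$\iota_i\mapsto x_i\cdot r_*w,\qquad\iota'_j\mapsto y_j\cdot r_*w'.$$
Since $x_0=y_0=1$, we can choose it equal to $r\circ e$ on $A$. A biadditive pairing of $R$-modules is $R$-bilinear, so the $l$-th attaching map is sent to
$$\Big(\sum_{i,j}c^l_{ij}\,x_iy_j\Big)\,[r_*w,r_*w']=0.$$
Hence the map extends to $Q\to F^R$. Together with $r\circ e$ on $K$, it is a lift of $h$ to $E^R$. So $\D_R(f,g)\leq k$.

{\em A lift gives a zero of $P$.} Suppose that $\D_R(f,g)\leq k$, and let $s\colon X\to E^R$ be a lift of $h$. As $h$ is constant on $Q$, we have $s(Q)\subset F^R$. Put
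$$x_i=\lambda[s\circ\iota_i],\qquad y_j=\lambda'[s\circ\iota'_j].$$
These numbers lie in $\frac1NR$, and $x_0=y_0=1$ by Lemma \ref{ANCHOR}.

Let $\epsilon_i\in H^d(Q)$ and $\epsilon'_j\in H^{d'}(Q)$ be the classes dual to the spheres of $W$. The top cell of $S^d\times S^{d'}$ is attached by the Whitehead product, and $d\neq d'$. So the value of $\epsilon_i\smile\epsilon'_j$ on the $l$-th top cell of $Q$ is $\pm c^l_{ij}$, with a sign that depends only on $d$ and $d'$. Now
$$(s_{\vert Q})^*\lambda=\sum_ix_i\epsilon_i,\qquad(s_{\vert Q})^*\lambda'=\sum_jy_j\epsilon'_j,$$
while $\lambda\smile\lambda'=0$ in $H^*(F^R)$ by (J1). Evaluating on the $l$-th top cell gives $\sum_{i,j}c^l_{ij}x_iy_j=0$. Thus \eqref{SYSTEM} has a solution in $\frac1NR$, and $P$ has a zero in $R^n$ by Lemma \ref{BILINEAR}.
\end{proof}

\begin{remark}\label{MANIFOLD}
The domain can be taken to be a closed simply connected PL manifold of fixed dimension. Embed $X$ linearly in $\R^{2\delta+2}$, and let $M$ be the double of a regular neighbourhood. The boundary of that neighbourhood is connected, so $M$ is simply connected. Folding and retracting gives a map $\rho\colon M\to X$ with a right inverse. Hence $\D_R(f\rho,g\rho)=\D_R(f,g)$. Both $M$ and a simplicial approximation of $\rho$ can be computed.
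\end{remark}

\section{Computability}\label{COMPUT}

\subsection{Computable and uncomputable targets}
By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{MATIYASEVICH}, no algorithm decides whether a polynomial with integer coefficients has an integer zero.

\begin{theorem}\label{CLASSIFICATION}
Let $Y$ be a simply connected complex.
\begin{enumerate}
\item If $Y$ does not have the rational homology of a point or of an odd sphere, then no algorithm decides whether $\D(f,g)\leq1$ for maps $f,g\colon X\to Y$. This remains true when $X$ is restricted to be simply connected and of dimension at most a constant depending on $Y$.
\item If $Y$ has the rational homology of a point, or the homotopy type of an odd sphere, then $\D(f,g)$ is computable for all complexes $X$ and all simplicial maps $f,g\colon X\to Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Theorem \ref{MAIN} with $R=\Z$.

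For (2), recall that homotopy of simplicial maps into a simply connected complex is decidable \cite[Theorem A]{FV}. If $Y$ is homotopy equivalent to an odd sphere, then $\D(f,g)\leq\TC(Y)=1$, and nothing more is needed.

Suppose that $\widetilde H_*(Y)=0$. Let $T_k\subset(Y\times Y)^{k+1}$ be the subcomplex of tuples having at least one entry in the diagonal of $Y\times Y$. By the Whitehead-type description of the genus \cite{GV}, we have $\D(f,g)\leq k$ if and only if the map $X\to(Y\times Y)^{k+1}$ with all components equal to $(f,g)$ is homotopic to a map into $T_k$.

The complex $T_k$ is a union of $k+1$ subcomplexes all of whose intersections are products of copies of $Y$. So it is simply connected and rationally acyclic, and its homotopy groups are finite. By Brown's theorem \cite{BROWN}, the set $[X,T_k]$ is finite and its cardinality is computable. List simplicial maps from subdivisions of $X$ to $T_k$ until that number of homotopy classes has appeared, and test each of them using \cite{FV}. This decides whether $\D(f,g)\leq k$. Since $\D(f,g)\leq\TC(Y)<\infty$, trying $k=0,1,\dots$ computes the distance.
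\end{proof}

\begin{corollary}\label{DICHOTOMY}
Let $Y$ be a simply connected complex with torsion-free integral homology. The homotopic distance between maps into $Y$ is computable if and only if $Y$ is contractible or homotopy equivalent to an odd sphere. For a simply connected compact Lie group, it is computable if and only if the rank is at most one.
\end{corollary}

In the same way, Theorem \ref{HIGHER} gives the following.

\begin{corollary}\label{CATMAP}
If $Y$ is not rationally a wedge of spheres, then no algorithm computes $\cat(f)$ for maps $f$ from simply connected complexes to $Y$.
\end{corollary}

The category of a map $X\to Y$ is the relative category of $X$ in the mapping cylinder. So the relative category of a subcomplex is not computable either, even when both complexes are simply connected and the ambient one has a fixed homotopy type.

\subsection{Localization}

\begin{corollary}\label{HASSE}
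If $Y$ is as in Theorem \ref{MAIN}, there are a simply connected complex $X$ and maps $f,g\colon X\to Y$ such that $\D(f,g)=2$, while $\D_{\Z_{(p)}}(f,g)=1$ for every prime $p$.
\end{corollary}

\begin{proof}
The polynomial $(2t-1)(3t-1)$ has a zero in every $\Z_{(p)}$ and none in $\Z$.
\end{proof}

\begin{remark}
Theorem \ref{MAIN} also reduces Hilbert's tenth problem over $\Q$ to the computation of the rational distance $\D_\Q$. A negative solution of that problem has recently been announced \cite{OPENAI,BB}. Granting it, $\D_\Q$ is not computable for any of the targets of Theorem \ref{MAIN}. No other statement in this paper depends on those preprints.
\end{remark}

\subsection{Contiguity distance}
The contiguity distance $\SD$ of \cite[Section 8.1]{MM} is defined like $\D$, with subcomplexes in place of open sets and contiguity classes in place of homotopy classes. It is computable by exhaustive search.

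Let $f_b$ and $g_b$ be the composites of $f$ and $g$ with a simplicial approximation $\mathrm{sd}^bX\to X$ of the identity, where $\mathrm{sd}^b$ is the $b$-th barycentric subdivision. Then $\SD(f_b,g_b)\geq\D(f,g)$, with equality for large $b$ \cite[Theorem 3.3]{OLGB}.

\begin{corollary}\label{SUBDIV}
If $Y$ is as in Theorem \ref{MAIN}, the least $b$ with $\SD(f_b,g_b)=\D(f,g)$ is not bounded by any computable function of the number of simplices of $X$.
\end{corollary}

\begin{proof}
Given such a bound, the minimum of $\SD(f_b,g_b)$ over all $b$ up to the bound would be computable and equal to $\D(f,g)$.
\end{proof}

\section{Examples}\label{EXAMPLES}

\begin{example}
Let $Y=S^2$ and $B=S^2\times S^2$. The distance takes the values $0$, $1$ and $2$. Apply Lemma \ref{SPHERES} to the identity of $B$ and the square of the zero-divisor of degree two. This gives a rigid class $w$ with $d=3$.

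We have $H_*(\Omega S^2)=\Q[t]$ with $t$ of degree one, and the Hopf map gives $x=\pm t^2$. In $\widetilde H_*(F_1)\cong\bar H\otimes\bar H$, the class $[w]$ is a non-zero multiple of $t\otimes t$, and
$$\theta(t\otimes t)=\pm(t^3\otimes t+t\otimes t^3).$$
So $d'=5$ and $\delta=8$. For maps from simply connected complexes of dimension at most $8$ to the $2$-sphere, one can therefore decide whether the distance is $0$, but not whether it is $1$ or $2$.
\end{example}

\begin{example}
Let $Y=\Sp(2)$, the group studied in \cite[Section 7]{MM}, and $B=Y\times\{y_0\}$. A rational equivalence $S^3\times S^7\to\Sp(2)$ gives a rigid class of level one with $d=9$. Taking $x$ of degree two, we get $d'=11$ and $\delta=20$. So no algorithm decides whether a map from a simply connected complex of dimension at most $20$ to $\Sp(2)$ has category at most one. In contrast, the extension problem for maps into $\Sp(2)$ is decidable in all dimensions \cite[Theorem A]{MANIN}.
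\end{example}

\section{Further ideas}\label{FURTHER}

\subsection{Rational odd spheres}
Theorem \ref{CLASSIFICATION} covers every simply connected complex $Y$ except those that have the rational homology of an odd sphere without being homotopy equivalent to one. For such targets our construction does not apply. A torsion obstruction might still force a class of infinite order in $F_k$ to be non-zero for every lift. The resulting equations would have unbounded denominators, so one expects Hilbert's tenth problem over larger subrings of $\Q$ to be relevant. We have not settled this case.

\subsection{Approximation and small dimensions}
In our examples the distance is known in advance to be $k$ or $k+1$. The construction thus leaves open whether some algorithm computes the distance up to an error of one for all simply connected targets. It would also be interesting to know the least dimension of the domain for which the distance between maps into $S^2$ becomes uncomputable.

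\begin{thebibliography}{99}

\bibitem{BH}
I.~Berstein and P.~J. Hilton.
\newblock Category and generalized Hopf invariants.
\newblock {\em Illinois J. Math.}, 4:437--451, 1960.

\bibitem{BB}
M.~Bhargava and A.~Burungale.
\newblock A Diophantine definition of $\Z$ in $\Q$.
\newblock Preprint, arXiv:2611.16130, 2026.

\bibitem{BROWN}
E.~H. Brown.
\newblock Finite computability of Postnikov complexes.
\newblock {\em Ann. of Math.}, 65:1--20, 1957.

\bibitem{CKMVW}
M.~\v{C}adek, M.~Kr\v{c}\'al, J.~Matou\v{s}ek, L.~Vok\v{r}\'{\i}nek, and U.~Wagner.
\newblock Extendability of continuous maps is undecidable.
\newblock {\em Discrete Comput. Geom.}, 51:24--66, 2014.

\bibitem{CLOT}
O.~Cornea, G.~Lupton, J.~Oprea, and D.~Tanr\'e.
\newblock {\em Lusternik-Schnirelmann category}, volume 103 of {\em Mathematical Surveys and Monographs}.
\newblock American Mathematical Society, 2003.

\bibitem{FARBER}
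M.~Farber.
\newblock Topological complexity of motion planning.
\newblock {\em Discrete Comput. Geom.}, 29:211--221, 2003.

\bibitem{FHT}
Y.~F\'elix, S.~Halperin, and J.-C. Thomas.
\newblock {\em Rational homotopy theory}, volume 205 of {\em Graduate Texts in Mathematics}.
\newblock Springer, 2001.

\bibitem{FV}
M.~Filakovsk\'y and L.~Vok\v{r}\'{\i}nek.
\newblock Are two given maps homotopic? An algorithmic viewpoint.
\newblock {\em Found. Comput. Math.}, 20:311--330, 2020. arXiv:1312.2337.

\bibitem{GV}
J.~M. Garc\'{\i}a-Calcines and L.~Vandembroucq.
\newblock Weak sectional category.
\newblock {\em J. Lond. Math. Soc.}, 82:621--642, 2010.

\bibitem{GGV}
J.~Gonz\'alez, M.~Grant, and L.~Vandembroucq.
\newblock Hopf invariants for sectional category with an application to topological robotics.
\newblock {\em Q. J. Math.}, 70:1209--1252, 2019.

\bibitem{LM}
L.~Lechuga and A.~Murillo.
\newblock Complexity in rational homotopy.
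\newblock {\em Topology}, 39:89--94, 2000.

\bibitem{MMM}
E.~Mac\'{\i}as-Virg\'os, \'A.~M\'endez-V\'azquez, and D.~Mosquera-Lois.
\newblock A computational (co)homological approach to contiguity distance.
\newblock Preprint, arXiv:2510.18356, 2025.

\bibitem{MM}
E.~Mac\'{\i}as-Virg\'os and D.~Mosquera-Lois.
\newblock Homotopic distance between maps.
\newblock arXiv:1810.12591, 2018.

\bibitem{MANIN}
F.~Manin.
\newblock Rational homotopy type and computability.
\newblock {\em Found. Comput. Math.}, 23:1817--1849, 2023. arXiv:2007.10632.

\bibitem{MATIYASEVICH}
Yu.~V. Matiyasevich.
\newblock {\em Hilbert's tenth problem}.
\newblock MIT Press, 1993.

\bibitem{OPENAI}
OpenAI.
\newblock Hilbert's tenth problem over the rational numbers.
\newblock Preprint, \url{github.com/openai/math}, 2026.

\bibitem{OLGB}
C.~Ortiz, A.~Lara, J.~Gonz\'alez, and A.~Borat.
\newblock A randomized greedy algorithm for piecewise linear motion planning.
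\newblock arXiv:2008.13290, 2020.

\bibitem{PARENT}
P.-E. Parent.
\newblock LS category: product formulas.
\newblock {\em Topology Appl.}, 106:35--47, 2000.

\bibitem{SKOPENKOV}
A.~Skopenkov.
\newblock Extendability of simplicial maps is undecidable.
\newblock arXiv:2008.00492, 2020.

\bibitem{SVARC}
A.~S. \v{S}varc.
\newblock The genus of a fiber space.
\newblock {\em Amer. Math. Soc. Transl. (2)}, 55:49--140, 1966.

\bibitem{ZEEMAN}
E.~C. Zeeman.
\newblock Relative simplicial approximation.
\newblock {\em Proc. Cambridge Philos. Soc.}, 60:39--43, 1964.

\end{thebibliography}

\end{document}
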